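\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\renewcommand\emptyset{\varnothing}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\cyref#1{Corollary~\ref{#1}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\title{The lengths of maximal partial transversals\\ in large Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A maximal partial transversal of length $n-d$ in a Latin square of order $n$
leaves behind an \emph{empty cube} of side $d$, that is, $d$ rows, $d$ columns
and $d$ symbols that span no entry. We prove a converse for all large Latin
squares. If $2\le d\le(\frac14-o(1))n$, then an empty cube of side $(1+o(1))d$
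forces a maximal partial transversal of length exactly $n-d$. The constant
$\frac14$ is best possible, and side $d+2$ suffices when $d\le n^{0.9}$.
Unless there is a subsquare of order $n/2$, every length occurs from within
$o(n)$ of the shortest one up to $n-2$. The length $n-1$ is missed only by
abelian group tables that have a transversal; this strengthens Montgomery's
theorem on near-transversals.

It follows that every Latin square has maximal partial transversals of
$\Omega(\sqrt{n\log n})$ different lengths, and this is tight up to a constant
factor for infinitely many $n$. These results answer, asymptotically, two
questions of Evans, Mammoliti and Wanless. Finally, we prove their conjecture
on submatrices of Cayley tables that contain few symbols.
\end{abstract}

\section{Introduction}\label{s:intro}

We regard a Latin square $L$ of order $n$ as a set of $n^2$ \emph{triples}
(row, column, symbol). The rows, columns and symbols are $3n$ distinct
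\emph{points} of three \emph{types}, and any two points of different types lie
in exactly one triple. A \emph{partial transversal} is a set $T$ of disjoint
triples. Its \emph{length} is $|T|$, its \emph{deficit} is $n-|T|$, and $V(T)$
is the set of points that it covers. It is a \emph{transversal} if its deficit
is $0$, a \emph{near-transversal} if its deficit is $1$, and \emph{maximal} if
no triple can be added to it.

A set of points is \emph{independent} if it contains no triple. Following
Linial and Luria \cite{LL16}, an independent set with $d$ points of each type
is an \emph{empty cube} of side $d$. Let $h(L)$ be the largest side of an empty
cube in $L$. A partial transversal is maximal exactly when its uncovered points
form an empty cube, so its deficit is then at most $h(L)$. Clearly
$h(L)\le n/2$.

Best \emph{et al.} \cite{BMSW19} showed that for $n\ge5$ each deficit up to
$n/2$ is realised by a maximal partial transversal of some Latin square of
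order $n$. Evans \cite{Eva19} and Evans, Mammoliti and Wanless \cite{EMW21}
determined the orders for which one square can realise them all. For an
arbitrary Latin square, attention has centred on the greatest length. Keevash,
Pokrovskiy, Sudakov and Yepremyan \cite{KPSY22} showed that it is at least
$n-O(\log n/\log\log n)$, and Montgomery \cite{Mon23} showed that it is at least
$n-1$ for large $n$. Our subject is the other lengths.

Two algebraic obstructions appear in \cite{EMW21}. An abelian group table with
a transversal has no maximal near-transversal, and a subgroup of index $2$ rules
out every second length below $3n/5$. That paper asks whether there are further
reasons for a group to miss a length, and how few lengths a Latin square can
have. We show that, away from the two extreme lengths, these two obstructions
and the size of the empty cubes explain everything, in all large Latin squares.

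\begin{thm}\label{t:cube}
For every $\eps>0$ the following holds for all sufficiently large $n$. A Latin
square $L$ of order $n$ has a maximal partial transversal of length $n-d$
whenever
\begin{itemize}
\item[(i)] $2\le d\le\min\{h(L)-2,\ n^{0.9}\}$, or
\item[(ii)] $2\le d\le\min\{(1-\eps)h(L),\ (\frac14-\eps)n\}$.
\end{itemize}
\end{thm}

Example~\ref{ex:sharp} shows that $\frac14$ cannot be increased. For larger
deficits we have the following.

\begin{thm}\label{t:nogaps}
For every $\eps>0$ the following holds for all sufficiently large $n$. Suppose
that a Latin square $L$ of order $n$ has a maximal partial transversal of length
$n-D$, and let $2\le d\le(1-\eps)D$. Then $L$ has a maximal partial transversal
of length $n-d$, except possibly when $L$ has a subsquare of order $n/2$,
$d\not\equiv n/2\pmod2$ and $d>(\frac14-\eps)n$.
\end{thm}

\begin{thm}\label{t:near}
A Latin square of sufficiently large order has no maximal near-transversal if
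and only if it is isotopic to the Cayley table of an abelian group whose Sylow
$2$-subgroup is trivial or non-cyclic.
\end{thm}

If $h(L)\le n^{0.9}$, then by \tref{t:cube} the number of different lengths lies
between $h(L)-3$ and $h(L)+1$. This leads to the order of magnitude in the
second question.

\begin{cor}\label{cy:few}
Every Latin square of order $n$ has a maximal partial transversal of length
$n-d$ for each $d$ with $2\le d\le(2^{-1/2}-o(1))\sqrt{n\log n}$. For infinitely
many $n$, some Latin square of order $n$ has maximal partial transversals of
only $O(\sqrt{n\log n})$ lengths.
\end{cor}

Our last theorem is Conjecture 4.1 of \cite{EMW21}, which arose from the study of
short maximal partial transversals. It was proved there for abelian groups, and
both constants were shown to be best possible.

\begin{thm}\label{t:product}
Let $X$ and $Y$ be finite subsets of a group $G$, and let $m=|XY|$. If $|X|>m/2$
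and $|Y|>2m/3$, then $X\subseteq xH$ and $Y\subseteq Hy$ for some $x,y\in G$ and
some subgroup $H$ of order $m$.
\end{thm}

Several of our ideas come from Montgomery \cite{Mon23}. He introduced the
switching of one symbol for another by two quadrangles, the division of the
symbols into expanding classes, and the switching of two cells that have the
same symbol. Our chains play the part of his addition structure. We prove what
we need of this directly. Starting from the very small remainder provided by
\cite{KPSY22} keeps the construction short and lets us control which points are
left uncovered. In Cayley tables such control is available from versions of the
Hall--Paige theorem for subsets \cite{MP25,Dense}, which depend on the group
structure.

Section~\ref{s:switch} constructs the switches, and Section~\ref{s:complete} uses
them to prove a completion theorem. Section~\ref{s:small} deduces
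\tref{t:cube}(i), \cyref{cy:few} and \tref{t:near}. Deficits above $n^{0.9}$
need a different method, given in Section~\ref{s:large}. \tref{t:product} is
proved in Section~\ref{s:product}.

Until Section~\ref{s:product}, $L$ is a Latin square of sufficiently large order
$n$. Logarithms are natural, $N=\lceil\log^2n\rceil$, and implied constants may
depend on the fixed parameters $\eps$ and $\gamma$. A random point is
\emph{uniform} if it is uniformly distributed on the points of its type.

\section{Switches}\label{s:switch}

Let $P$ and $Q$ be disjoint sets of points. A \emph{$(P,Q)$-switch} consists of
two partial transversals $M$ and $M'$, its \emph{sides}, such that
$V(M)=I\cup P$ and $V(M')=I\cup Q$ for some set $I$ disjoint from $P\cup Q$. We
call $I$ the \emph{interior}. To \emph{flip} the switch is to replace one side by
the other.

By a \emph{pair} we mean two points of different types. These two types are its
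\emph{kind}, and the third point of the triple containing it is its
\emph{centre}. Distinct pairs with the same centre are disjoint. Two such pairs
$P,Q$ are \emph{exchangeable} if, for every set $F$ of at most $n^{0.99}$ points,
there is a $(P,Q)$-switch whose interior avoids $F$ and has at most $\log^6n$
points. We will show that most pairs with a common centre are exchangeable.

A row $r$ and symbols $a,b,c$ determine a sequence of four triples
\[
(r,x,a),\quad(r_1,x,b),\quad(r_1,y,c),\quad(r,y,s),
\]
which we call the \emph{quadrangle} $q(r;a,b,c)$, with \emph{closing symbol} $s$.
A \emph{twin} consists of two quadrangles $q(r;a,b,c)$ and $q(r';a,b,c)$, in that
order. We use primes for the points of the second, and say that the twin goes
from $s$ to $s'$. Interchanging the quadrangles reverses it. There are $n^5$
twins. The \emph{inner points} of a twin are
\[
r,\ r_1,\ r',\ r_1',\ x,\ y,\ x',\ y',\ a,\ b,\ c,
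\]
and the twin is \emph{proper} if these eleven points are distinct and none of
them is $s$ or $s'$. We allow $s=s'$.

In a proper twin, let $M$ consist of the second and fourth triples of the first
quadrangle and the first and third triples of the second. Let $M'$ consist of
the other four triples. If $s\ne s'$, this is an $(\{s\},\{s'\})$-switch. Now
delete the two triples with symbol $a$. Whether or not $s=s'$, we are left with
two partial transversals that cover, respectively,
\begin{equation}\label{e:open}
\{r,x,s\}\cup I\quad\text{and}\quad\{r',x',s'\}\cup I,
\qquad\text{where } I=\{r_1,r_1',y,y',b,c\}.
\end{equation}

\begin{lem}\label{l:twin}
Choose a twin uniformly at random.
\begin{itemize}
\item[(i)] The symbol $s$ is uniform and, given $s$, each inner point is uniform.
\item[(ii)] Given $a$, $r$ and $r'$ with $r\ne r'$, each of
$r_1,r_1',y,y',b,c,s,s'$ is uniform, and the twin is proper with probability
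$1-O(1/n)$.
\end{itemize}
\end{lem}

\begin{proof}
The map $(r,a,b,c)\mapsto(r,r_1,x,y)$ is a bijection, so $r,r_1,x,y$ are
independent and uniform. This gives (i) for the first quadrangle. Given that
quadrangle, each row and column of the second is a bijective function of $r'$.

In (ii), the rows $r_1,r_1'$ are bijective functions of $b$. Given $b$, the
points $y,y',s,s'$ are bijective functions of $c$. Also $r\ne r'$ implies in turn
that $x\ne x'$, $r_1\ne r_1'$ and $y\ne y'$. Finally $s=c$ only if $r_1=r$, and
similarly for $s'$. So each forbidden coincidence has probability at most $1/n$.
\end{proof}

\begin{lem}\label{l:exchange}
Fix a type. Choose a uniform point of that type, and independently choose two
pairs with that centre. They are exchangeable with probability $1-O(1/\log n)$.
\end{lem}

\begin{proof}
By symmetry the centre is a symbol, so the pairs may be taken to be $\{r,x\}$
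and $\{r',x'\}$ in a random twin. Let $n^4W(s,s')$ be the number of twins from
$s$ to $s'$. The matrix $W$ is symmetric and stochastic. It is positive
semidefinite, since each choice of $(a,b,c)$ contributes a matrix of the form
$uu^{\mathsf T}$.

Put $\phi=\log^{-2}n$, and start with all symbols in one class. While some class
$K$ has a subset $U$ with $0<|U|\le|K|/2$ and
$\sum_{s\in U,\,s'\in K\setminus U}W(s,s')<\phi|U|$, split $K$ into $U$ and
$K\setminus U$. A symbol lies in the set $U$ at most $\log_2n$ times. Hence a
random twin joins two different final classes with probability at most
$2\phi\log_2n=O(1/\log n)$.

Consider the following random walk. From a symbol $s$, choose one of the $n^4$
twins starting at $s$. If it ends in the class of $s$, record the twin and move
to its end. Otherwise record nothing and stay at $s$. Started at a uniform
symbol, the walk and its record are stationary and reversible. On a class $K$ the
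transition matrix is a principal submatrix of $W$ plus a non-negative diagonal
matrix, so it is positive semidefinite. By Cheeger's inequality \cite{SJ89} its
second eigenvalue is at most $1-\phi^2/2$. Thus, with $k=\lceil6\log^5n\rceil$,
the $j$-step transition probabilities satisfy
\begin{equation}\label{e:mix}
\big|p_j(u,v)-1/|K|\big|\le n^{-3}\qquad\text{for all }u,v\in K\text{ and }j\ge k.
\end{equation}

Say that a \emph{clash} occurs if an inner point of a recorded twin equals another
inner point of a recorded twin, or equals a symbol visited by the walk. By
\lref{l:twin}, a given step of a stationary walk of length $O(k)$ clashes with
itself or with the past with probability $O(k/n)$. By reversibility the same
holds for the future. So the walk has a clash with probability $O(k^2/n)$.

Now choose a random twin $\omega$, from $s$ to $s'$. If $s$ and $s'$ lie in one
class, record $\omega$ and choose a walk of $3k$ steps from $s$, conditioned to
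end at $s'$. Divide this walk into three blocks of $k$ steps. If one block is
omitted, then the other two and $\omega$ form a walk of $2k+1$ steps. The
probability of any given outcome for it is the stationary probability multiplied
by a ratio $p_k(u,v)/p_{3k}(s,s')$, which is at most $2$ by \eqref{e:mix}. Any
clash survives the omission of some block. Therefore, with probability
$1-O(1/\log n)$, the symbols $s,s'$ lie in one class and there is no clash. Call
this \emph{success}.

In the event of success, erase loops to obtain distinct symbols
$s=s_0,s_1,\dots,s_j=s'$ and an $(\{s_{i-1}\},\{s_i\})$-switch for each
$1\le i\le j$. Combine the sides covering $s_1,\dots,s_j$ with the first partial
transversal in \eqref{e:open}, and the sides covering $s_0,\dots,s_{j-1}$ with the
second. This gives an $(\{r,x\},\{r',x'\})$-switch with $O(k)$ interior points.

For all but a proportion $O(1/\log n)$ of the choices of $(a,r,r')$, we have
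$r\ne r'$ and success has conditional probability at least $\frac12$. Fix such a
choice and a set $F$ with $|F|\le n^{0.99}$. By \lref{l:twin}(ii), $s$, $s'$ and
the points of $I$ are still uniform. By \eqref{e:mix}, any outcome of the first
$2k$ steps has at most twice its stationary probability, and likewise for the
last $2k$ steps. So the interior meets $F$ with probability $O(k|F|/n)=o(1)$.
Some successful outcome therefore avoids $F$.
\end{proof}

\section{Completing partial transversals}\label{s:complete}

In this section we cover all points outside a small prescribed set, apart from two
points over which we keep some control. We start from the following form of
\cite[Cor.~4.6]{KPSY22}. Two points are \emph{adjacent in} a set $W$ if some triple
inside $W$ contains both.

\begin{thm}\label{t:kpsy}
Fix $0<p\le1$ and let $m$ be sufficiently large. Let $W$ have $m$ points of each
type. Suppose that every point of $W$ lies in $(1\pm m^{-0.01})pm$ triples inside
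$W$. Suppose also that any two points of $W$ of the same type are both adjacent in
$W$ to $(1\pm m^{-0.01})p^2m$ points of each other type. Then $W$ contains a
partial transversal of length $m-O(\log m/\log\log m)$.
\end{thm}

A \emph{chain} with \emph{inputs} $v_1,\dots,v_5$ and \emph{centres}
$u_0,\dots,u_5$ is a sequence of points $w_0,t_0,w_1,t_1,\dots,w_5,t_5$ such that
each $\{w_i,t_i\}$ is a pair with centre $u_i$, and each $\{t_{i-1},v_i,w_i\}$ is a
triple. Its \emph{ends} are $w_0$ and $t_5$. We use two patterns of types, where
R, C and S stand for row, column and symbol.
\begin{center}
\begin{tabular}{l|ccccccccccc}
&$w_0t_0$&$v_1$&$w_1t_1$&$v_2$&$w_2t_2$&$v_3$&$w_3t_3$&$v_4$&$w_4t_4$&$v_5$&$w_5t_5$\\
\hline
reducing&CS&C&RC&S&RS&C&RC&S&RS&R&CS\\
final&SR&C&SC&R&SR&S&CR&S&CR&S&CS
\end{tabular}
\end{center}
Each pattern has two pairs of each kind. For given inputs and centres there are $n$
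chains, and every point of the chain is a bijective function of $w_0$. If $w_0$ is
fixed and one input or centre is changed, then every point after that place changes.

Let $\Pi$ be the set of permutations $w_0\mapsto t_5$ of the symbols that arise from
final chains, over all choices of inputs and centres. Then $|\Pi|\le n^{11}$. Two
permutations are \emph{discordant} if they agree nowhere.

\begin{thm}\label{t:complete}
Fix $\gamma>0$, and let $F$ be a set of at most $n^{0.95}$ points.
\begin{itemize}
\item[(i)] If the points outside $F$ are $m$ rows, $m+1$ columns and $m+1$ symbols,
then some partial transversal of length $m$ avoids $F$.
\item[(ii)] Let $J\subseteq F$ be a non-empty set of rows or of symbols. Suppose that,
for $v\in J$, the points outside $F\setminus\{v\}$ are $m$ rows, $m$ columns and $m+2$
symbols. Let $\Gamma$ be a graph on the symbols, without loops. Suppose that for every
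family $(\pi_v)_{v\in J}$ of pairwise discordant members of $\Pi$, there are at least
$\gamma n|J|$ choices of $(v,s)$ for which $\{s,\pi_v(s)\}$ is an edge of $\Gamma$.
Then there are $v\in J$, an edge $\{s,s'\}$ of $\Gamma$ disjoint from $F$, and a partial
transversal whose set of uncovered points is $(F\setminus\{v\})\cup\{s,s'\}$.
\end{itemize}
\end{thm}

\begin{proof}
A \emph{unit} consists of four triples $(r_i,c_i,s_i)$, $1\le i\le4$. We divide their
twelve points into the six \emph{base pairs}
\[
\{r_1,c_2\},\quad\{c_1,s_3\},\quad\{s_1,r_4\},\quad
\{r_2,c_3\},\quad\{s_2,c_4\},\quad\{r_3,s_4\}.
\]
There are two of each kind. For each pattern, fix a correspondence between the base
pairs and the pairs $\{w_i,t_i\}$ that respects kinds. The centres of the base pairs
then serve as the centres of a chain.

Choose $N$ units, with all $4N$ triples independent and uniformly random. With
probability $1-o(1)$ these triples are disjoint and avoid $F$. Each base pair is
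uniformly distributed among the pairs of its kind. Moreover, any five centres of a unit
are independent and uniform. Indeed, order its four triples so that the last one meets
the omitted base pair. Each triple is then linked to earlier triples by at most two of
the five base pairs, and any two points of a random triple are independent and uniform.

A \emph{task} is a choice of the five inputs of a reducing chain. In (ii) we also fix an
input position of the final pattern that has the type of $J$, and count each choice of
the other four inputs as a task; the remaining input ranges over $J$. There are at most
$2n^5$ tasks. A task and a unit determine $n$ or $n|J|$ chains.

Call a chain \emph{degenerate} if two of its points, other than its two ends, are equal.
Fix the inputs, and take a random unit and an independent uniform $w_0$. Every point of
the chain is independent of the centres. Two points of the same type, other than the two
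ends, are separated by at least one and at most five centres. Given the earlier point and
all but one of these centres, the later point is uniform. So the chain is degenerate with
probability $O(1/n)$. Say that a unit \emph{fails} a task if more than a proportion
$n^{-1/2}$ of their chains are degenerate. This has probability $O(n^{-1/2})$. Hence the
probability that some task is failed by twelve units is $O(n^5N^{12}n^{-6})=o(1)$.

Call a unit \emph{sound} if each of its base pairs is exchangeable with all but
$n/\sqrt{\log n}$ of the pairs having the same centre. By \lref{l:exchange} and Markov's
inequality, at least half of the units are sound with probability $1-o(1)$. Fix units with
all of these properties, and let $F_1$ consist of $F$ and the points of the units.

A chain is \emph{usable} if its twelve points are distinct and avoid $F_1$, and each of its
six pairs is exchangeable with the corresponding base pair. For a final chain we also
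require the ends to be adjacent in $\Gamma$. Take a task and a sound unit that does not
fail it. For a reducing task, $(1-o(1))n$ chains are usable. For a final task, the
permutations given by different $v\in J$ are discordant, so some $v$ gives at least
$(\gamma-o(1))n$ usable chains. Once the inputs are fixed, a point lies in at most twelve
chains. In both cases we therefore have $\Omega(n)$ pairwise disjoint usable chains.

Independently give each point at most one label, each of the $6N$ base pairs being its label
with probability $n^{-0.05}$. A pair $Q$ is \emph{stored} for a base pair $P$ if $Q$ avoids
$F_1$, is exchangeable with $P$, and has both points labelled $P$. The stored pairs are
disjoint, and with probability $1-o(1)$ there are at most $n^{0.96}$ of them. A usable chain
has all its pairs stored for the corresponding base pairs with probability $n^{-0.6}$. For a
given task and unit as above, no usable chain has this property with probability at most
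$\exp(-\Omega(n^{0.4}))$. So we may fix labels for which every task, with every sound unit
that does not fail it, has such a chain.

For each stored pair in turn, choose a switch between it and its base pair. By the definition
of exchangeability, we can make the interiors disjoint from each other, from $F_1$ and from all
stored pairs. Let $T_0$ consist of the triples of the units and, from each switch, the side that
covers the stored pair. This is a partial transversal that avoids $F$ and covers at most
$n^{0.97}$ points. Apply \tref{t:kpsy} with $p=1$ to the points outside $F\cup V(T_0)$, after
setting aside at most four of them to equalise the types. This extends $T_0$ to a partial
transversal whose uncovered points are $F$ and a further set $E$, with $|E|\le\log n$.

Given a task whose inputs lie in $E$, choose a sound unit that does not fail it and has not yet
been used. Take a usable chain whose pairs are stored. Delete the four triples of the unit and
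flip the six switches of these pairs. The base pairs are now covered again, and the twelve points
of the chain are uncovered. Add the five triples $\{t_{i-1},v_i,w_i\}$. The net effect is to cover
the five inputs and to uncover the two ends. We can do this $\log n$ times, since
$N/2-12>\log n$.

A reducing task lowers the number of points of each type in $E$ by one. In (i), repeat it until
$E$ consists of one column and one symbol. In (ii), the set $E\cup\{v\}$ has $t$ rows, $t$ columns
and $t+2$ symbols for each $v\in J$. We may assume that $t\ge1$, by first deleting a triple outside
$T_0$ if necessary. Perform reducing tasks until $t=1$, and then perform one final task.
\end{proof}

\section{Small deficits}\label{s:small}

We apply \tref{t:complete}(ii) in two ways. When $d$ is small, the last two symbols are added to the
empty cube. When $d$ is larger, they are covered using rows and columns of the cube.

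\begin{proof}[Proof of \tref{t:cube}(i)]
First suppose that $2\le d\le50\sqrt n$. Fix a set $X$ of $d+1$ rows, and choose $d$ independent
uniform columns to form $Y$. They are distinct with probability bounded away from $0$. Let $\Lambda$
be the set of symbols that do not occur in the submatrix $X\times Y$. Any three given symbols all lie
in $\Lambda$ with probability at least $(1-3(d+1)/n)^d\ge4\gamma$, for an absolute constant $\gamma>0$.
For $\pi,\pi'\in\Pi$, count the symbols $s$ with $s,\pi(s),\pi'(s)\in\Lambda$. Changing one column changes
the count by at most $3(d+1)$. By McDiarmid's inequality, it is less than $2\gamma n$ with probability
$\exp(-\Omega(\sqrt n))$. So we can choose distinct columns for which the count is at least $2\gamma n$
for all $\pi,\pi'\in\Pi$.

Let $F$ consist of $X$, $Y$ and $d-2$ symbols of $\Lambda$. Let $J$ consist of two rows of $X$, and let
$\Gamma$ join every two distinct symbols of $\Lambda$. Two discordant permutations cannot both fix $s$,
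so \tref{t:complete}(ii) applies. The resulting partial transversal leaves $d$ rows of $X$, the columns
of $Y$ and $d$ symbols of $\Lambda$ uncovered. Hence it is maximal.

Now suppose that $50\sqrt n<d\le n^{0.9}$. Put $h=d+2$, $g=\lfloor d/10\rfloor$ and
$k=\lceil20n/g\rceil$, so that $k\le g$. Call a set of triples \emph{thin} if its symbols are distinct and
it has at most $g$ triples in each row and column. We claim that some $h\times h$ submatrix omits at least
$h$ symbols and contains a thin set of at least $0.9n$ triples.

Start with the rows and columns of an empty cube of side $h$, and take a maximal thin set in their
submatrix. We may assume that it has fewer than $0.9n$ triples. Delete $k$ rows and $k$ columns, including
all those that contain $g$ of these triples. By maximality, the remaining submatrix omits at least $0.1n$
symbols. We now add $k$ columns and then $k$ rows, one at a time. A random line introduces on average a
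proportion at most $h/n$ of the symbols currently omitted. So at least $99\%$ of the lines introduce a
proportion at most $100h/n$, and we use only such lines. In the end at least
$0.1n(1-100h/n)^{2k}=\Omega(n)$ symbols are omitted.

While adding the rows, we build a new thin set within these rows and a fixed set of $g$ of the columns. As
long as it has fewer than $0.9n$ triples, a random row offers on average more than $g/10$ new symbols in those
columns. So at least $5\%$ of the rows offer at least $g/20$, and we choose one of these. Since $kg/20\ge n$,
the claim follows.

Let $J$ consist of $d+1$ omitted symbols, and let $F$ consist of $J$ and the rows and columns of the submatrix.
Join two symbols in $\Gamma$ if they lie in disjoint triples of the thin set. Let $(\pi_v)_{v\in J}$ be pairwise
discordant. For at most $0.2n|J|$ choices of $(v,s)$, one of $s$ and $\pi_v(s)$ is absent from the thin set. For
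at most $2gn\le0.2n|J|$ choices, their triples share a row or column. So \tref{t:complete}(ii) applies. Add to the
resulting partial transversal the two triples of the thin set that contain $s$ and $s'$. What remains uncovered is
$d$ rows and $d$ columns of the submatrix, and $d$ symbols that it omits.
\end{proof}

\begin{proof}[Proof of \cyref{cy:few}]
Let $h=\lfloor\alpha\sqrt{n\log n}\rfloor$ for a constant $\alpha<2^{-1/2}$. Fix $h$ rows and choose a random set
of $h$ columns. The expected number of symbols omitted by their submatrix is
\[
n\binom{n-h}{h}\Big/\binom nh\ \ge\ n\Big(1-\frac h{n-h}\Big)^h=n^{1-\alpha^2-o(1)}>h.
\]
So $h(L)\ge h$, and \tref{t:cube}(i) applies. For the second statement, Linial and Luria \cite{LL16} construct
Latin squares of infinitely many orders with $h(L)=O(\sqrt{n\log n})$.
\end{proof}

It is classical that group tables are characterised by a condition on quadrangles; its connection with switches is
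pointed out in \cite{Mon23}. We need to turn a single failure of that condition into a switch, even when the
quadrangles involved have repeated symbols.

\begin{lem}\label{l:abelian}
If $L$ is not isotopic to the Cayley table of an abelian group, then there are distinct symbols $s,s'$ and an
$(\{s\},\{s'\})$-switch whose sides have length at most $10$.
\end{lem}

\begin{proof}
Suppose that there is no such switch. Then every proper twin has equal closing symbols. Let $e$ and $f$ be any two
distinct triples with the same symbol, and let $\bar e$ and $\bar f$ be their row--column pairs. By
\lref{l:twin}(ii) and \eqref{e:open}, there is an $(\bar e,\bar f)$-switch with sides of length $3$ whose interior
avoids any given set of $100$ points.

Let $a\ne b$ and $b\ne c$. Let $q=q(r;a,b,c)$, and let $q'$ be either $q(r';a,b,c)$ or $q(r';c,b,a)$. Suppose that $q$
and $q'$ share no row or column, and let $s$ and $s'$ be their closing symbols. Let $M$ consist of the second and fourth
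triples of $q$ and the first and third of $q'$, and let $M'$ consist of the other four. Each of $M$ and $M'$ covers each
of the rows and columns involved exactly once. Apart from the two closing triples, the triples can be matched into three
couples $e\in M$, $f\in M'$ with equal symbols. Replace each couple by the sides of an $(\bar e,\bar f)$-switch, choosing
the interiors disjoint from each other and from $q$ and $q'$. If $s\ne s'$, we obtain a switch of the forbidden sort. So
$s=s'$.

Quadrangles that do share a row or column can be compared through a third. Hence all the quadrangles $q(r;a,b,c)$ and
$q(r;c,b,a)$ have the same closing symbol $s$. Let $\sigma_a$ send each row to the column in which it contains $a$. We have
shown that
\[
\sigma_c\sigma_b^{-1}\sigma_a=\sigma_a\sigma_b^{-1}\sigma_c=\sigma_s,
\]
and such an $s$ trivially exists when $b\in\{a,c\}$. For fixed $b$, the permutations $\sigma_b^{-1}\sigma_a$ therefore form
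an abelian group acting regularly on the rows. Identify the symbols with this group, and identify the columns with the rows
by $\sigma_b$. The triples become $(r,g(r),g)$, so $L$ is isotopic to the Cayley table of the group.
\end{proof}

\begin{proof}[Proof of \tref{t:near}]
By a theorem of Paige \cite{Paige} (see \cite[\S5]{EMW21}), an abelian group table has a maximal near-transversal if and only
if the Sylow $2$-subgroup is non-trivial and cyclic. For any other Latin square, take the switch $(M,M')$ from
\lref{l:abelian}. Apply \tref{t:complete}(i), with rows and symbols interchanged, to $F=V(M)\cup\{s'\}$. If $T$ is the result,
then $T\cup M$ and $T\cup M'$ are near-transversals that miss the same row and the same column, but different symbols. At least
one of them is maximal.
\end{proof}

\section{Large deficits}\label{s:large}

For $d\ge n^{0.9}$ we first come within $O(N)$ of the desired deficit, and then correct it by flipping switches that were set
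aside in advance. Molloy and Reed \cite[Thm~2]{MR00} showed, in particular, that for large $\Delta$ a linear $3$-uniform
hypergraph of maximum degree at most $\Delta$ splits into at most $\Delta+\Delta^{0.68}$ matchings. Taking the largest of them
gives the following.

\begin{thm}\label{t:mr}
Let $\Delta$ be sufficiently large. Suppose that a set of triples inside $W$ covers every point of $W$ between
$\Delta-\Delta^{0.68}$ and $\Delta$ times. Then it contains a partial transversal that covers all but at most
$2\Delta^{-0.32}|W|$ points of $W$.
\end{thm}

Call an empty cube $B$ \emph{attainable} if some partial transversal avoids $B$ and covers all but at most $n^{0.7}$ of the other
points. The cube left by a maximal partial transversal is attainable.

\begin{lem}\label{l:attain}
Every empty cube of side $D\le n/4-n^{0.96}$ is attainable.
\end{lem}

\begin{proof}
Put $m=n-D$ and $\Delta=\lceil n^{0.95}\rceil$, and consider only the points and triples that avoid the cube. Each such point
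lies in at least $n-2D\ge\frac23m+\Delta$ such triples. Maximise $\sum_ex_e$ subject to $0\le x_e\le1/\Delta$ and
$\sum_{e\ni v}x_e\le1$ for all $v$. By duality, the maximum equals the minimum, over $y\ge0$, of
\[
\sum_vy_v+\frac1\Delta\sum_e\max\{0,1-y(e)\},\qquad\text{where }y(e)=\sum_{v\in e}y_v.
\]
At the minimum, each point $v$ lies in at most $\Delta$ triples with $y(e)<1$, since otherwise we could increase $y_v$. Let
$\mu_i$ be the least value of $y$ on type $i$, let $Y_i$ be the sum of $y_v-\mu_i$ over that type, and put
$\mu=\mu_1+\mu_2+\mu_3$. A point attaining $\mu_1$ lies in at least $\frac23m$ triples with $y(e)\ge1$, so
$Y_2+Y_3\ge\frac23m(1-\mu)$. Adding the three inequalities of this form gives $\sum_vy_v=m\mu+Y_1+Y_2+Y_3\ge m$.

So there is a feasible $x$ with $\sum_{e\ni v}x_e=1$ for every $v$. Select each triple $e$ independently with probability
$\Delta x_e$. By the Chernoff bound, there is an outcome in which all degrees are $\Delta\pm\Delta^{0.6}$. Now apply \tref{t:mr}.
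\end{proof}

\begin{lem}\label{l:shrink}
Let $B$ be an attainable empty cube of side $D$, and let $n^{0.9}\le d\le(1-\eps)D$. Let $M$ be a partial transversal and $U$ a
set of points disjoint from $V(M)$. Let $F\supseteq V(M)\cup U$ have at most $n^{0.7}$ points. Then $M$ extends to a partial
transversal whose uncovered points form a disjoint union $B'\cup U\cup E$, where $B'\subseteq B\setminus F$, the set $B'\cup U$ has
exactly $d$ points of each type, and $|E|\le\log n$.
\end{lem}

\begin{proof}
Let $T_0$ show that $B$ is attainable. Divide the points into blocks, namely the triples of $T_0$ and the single points that it
misses. Independently colour each block red with probability $p=\eps/2$, blue with probability $d/D$, and green with the remaining
probability $p'\ge\eps/2$.

Two points of a triple lie in the same block only if that triple belongs to $T_0$. So, by McDiarmid's inequality, there is a colouring
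in which all the following counts hold with error at most $n^{0.6}$.
\begin{itemize}
\item Each type has $pn$ red points, and $d$ blue points in $B$.
\item Each point lies in $p^2n$ triples whose other two points are red, and in $p'^2n$ triples whose other two points are green.
\item For distinct points $u,v$ of one type, each other type has $p^3n$ red points $w$ for which the centres of $\{u,w\}$ and $\{v,w\}$
are both red.
\end{itemize}
By \tref{t:mr}, a partial transversal on green points covers all but $n^{0.7}$ of them. Let $T_1$ be its union with the blue triples of
$T_0$. Choose $B'\subseteq B\setminus F$ with the required number of points of each type, differing from the blue part of $B$ in
$O(n^{0.7})$ points. Delete from $T_1$ the triples that meet $F\cup B'$. The points outside $B'\cup U\cup V(M\cup T_1)$ are equally divided
among the types, and they differ from the red points in $O(n^{0.7})$ places. Apply \tref{t:kpsy} to them.
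\end{proof}

\begin{thm}\label{t:large}
Let $B$ be an attainable empty cube of side $D$, and let $n^{0.9}\le d\le(1-\eps)D$. Then $L$ has a maximal partial transversal of deficit
$d$, except possibly when $L$ has a subsquare of order $n/2$, $d\not\equiv n/2\pmod2$ and $d>(\frac14-\eps)n$.
\end{thm}

\begin{proof}
Write $e(A)$ for the number of triples inside $A$, and choose a set $A$ of points that maximises
\[
n^{1/2}|A\cap B|+n^{0.1}|A\setminus B|-e(A).
\]
Call the points outside $A$ \emph{outer}. The \emph{class} of a triple is its number of outer points, and the triple is \emph{even} if its
class is $0$ or $2$. Comparing $A$ with the sets obtained by deleting or adding one point, and with $B$, we find that
\begin{itemize}
\item[(A1)] each point of $A$ lies in at most $n^{1/2}$ triples of class $0$;
\item[(A2)] each outer point lies in at least $n^{0.1}$ triples of class $1$;
\item[(A3)] $|B\setminus A|\le3n^{0.6}$.
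\end{itemize}

Let $A$ have $a_1$ rows, $a_2$ columns and $a_3$ symbols. If a row in $A$ lies in $j_i$ triples of class $i$, then
\begin{equation}\label{e:half}
j_2-j_0=n-a_2-a_3,
\end{equation}
and similarly for the other types. Say that $A$ is \emph{halving} if each $a_i$ is $n/2+O(\sqrt n)$. Suppose that some set of $O(n^{0.05})$
points meets every triple of class $2$. A point of $A$ outside that set has $j_2=O(n^{0.05})$, so \eqref{e:half} and (A1) show that $A$ is
halving. When $A$ is halving, \eqref{e:half} shows that there are $O(n^{3/2})$ triples of class $2$, and hence $(\frac14+o(1))n^2$ triples of
class $3$.

A \emph{booster} is a $(P,Q)$-switch $(M,M')$ with $|M'|=|M|+1$ and $P\cup Q\subseteq A$. The points of $P\cup Q$ are its \emph{loose} points.
Suppose that we have at most $N$ disjoint boosters, whose loose points form an independent set $S$. Call a point \emph{forbidden} if it is already
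in use, or if it is the centre of a pair in $S$. There are $O(N^2)$ forbidden points. Given an even triple $e$ with no forbidden point, we can add
another disjoint booster and keep $S$ independent, provided that $e$ has class $2$ or $A$ is halving. This is done as follows.

If $e$ has class $2$, put $M=\{e\}$ and add its point in $A$ to $S$. For each of its two outer points in turn, use (A2) to choose a triple of class $1$
through it whose other two points are not currently forbidden, and add these to $S$. Their centre is outer, so $S$ stays independent. The two chosen
triples form $M'$.

If $e=(r,c,s)$ has class $0$ and $A$ is halving, take a triple $e'=(r',c',s')$ of class $3$ and put
\[
M=\{e,e'\},\qquad M'=\{(x,c,s'),(r',y,s),(r,c',z)\},\qquad P=\emptyset,\qquad Q=\{x,y,z\}.
\]
Here $x,y,z$ are injective functions of $s',r',c'$ respectively, so any two of them determine $e'$. By (A1), all but $O(n^{3/2})$ choices of $e'$ give
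$Q\subseteq A$, and $O(n^{3/2})$ of those make $Q$ a triple. A further $O(nN^2)$ choices involve a forbidden point, or give a pair in $Q$ with centre in
$S$. So a suitable $e'$ exists.

\medskip\noindent
\emph{Case 1: there are at least $2n^{0.05}$ disjoint even triples.}
Either there are at least $n^{0.05}$ disjoint triples of class $2$, or $A$ is halving. In both situations we obtain $N$ disjoint boosters whose loose points
form an independent set $S$. Let $M$ be the union of their shorter sides and $U$ the union of their sets $Q$. Let $F$ consist of the points of the boosters,
the set $B\setminus A$, and the points of all class $0$ triples that meet $S$. Apply \lref{l:shrink}, with $d+\lfloor N/2\rfloor$ and $\eps/2$ in place of
$d$ and $\eps$, to obtain a partial transversal $T$ and sets $B'$ and $E$.

The set $B'\cup S$ is independent. Indeed, a triple inside it would have class $0$ and would meet $S$. It would then lie in $F$, and hence in $S$.

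Consider all partial transversals obtained from $T$ by flipping some boosters and then adding a set $T'$ of triples. Every triple of $T'$ lies in
$B'\cup S\cup E$, so it meets $E$, and $|T'|\le\log n$. Choose one with $|T'|$ as large as possible. At most $2\log n$ boosters meet $T'$. The others can be
flipped at will, and by the choice of $T'$ all the resulting partial transversals are maximal. Their deficits include every integer from $d-N/2+O(\log n)$ to
$d+N/2-O(\log n)$, and in particular $d$.

\medskip\noindent
\emph{Case 2: some set $K$ of at most $6n^{0.05}$ points meets every even triple.}
Now $A$ is halving. If there is no even triple, take $K=\emptyset$. In that situation \eqref{e:half} gives $a_1=a_2=a_3=n/2$, and the outer points form a
subsquare of order $n/2$. We define $S$, $U_0$ and $M_0$ in one of three ways.
\begin{itemize}
\item[(a)] If there is an even triple, build one booster. Let $S$ be its set of loose points, $U_0$ its set $Q$, and $M_0$ its shorter side.
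\item[(b)] If there is no even triple and $d\equiv n/2\pmod2$, let $S=U_0=M_0=\emptyset$.
\item[(c)] Otherwise we may assume that $d\le(\frac14-\eps)n$. Take an outer row $r$, and let $S=U_0=\{r\}$ and $M_0=\emptyset$. Row $r$ matches the columns
in $A$ with the symbols in $A$. So we may replace $B$ by an empty cube inside $A$, of side $D=\lfloor n/4-n^{0.96}\rfloor$, for which $B\cup\{r\}$ is
independent. This cube is attainable by \lref{l:attain}, and still $d\le(1-\eps)D$.
\end{itemize}
Extend $M_0$ greedily, avoiding $U_0$, until it covers $K\setminus U_0$. Then add $\lceil n^{0.6}\rceil$ more triples of class $3$ that avoid $U_0$, which we
call \emph{spare}. Let $M$ be the resulting partial transversal. Let $F_0$ consist of $V(M)\cup U_0$ and the points of all class $0$ triples that meet $S$. Then
$K\subseteq F_0$ and $|F_0\cap A|=O(\sqrt n)$. In (a) and (b), the set $(A\setminus F_0)\cup S$ is independent. For a triple inside it would have class $0$, so
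would meet $K$, necessarily in a point of $S$. It would then lie in $F_0$, and hence in $S$. In (c), the only triples inside this set contain $r$.

Form $Z$ by selecting each point of $A\setminus F_0$ independently with probability $n^{-0.4}$. In (c), discard both points of every selected pair with centre
$r$. We claim that with probability $1-o(1)$ we have $|Z|=O(n^{0.6})$ and
\begin{itemize}
\item[(Z1)] each outer point not in $K\cup S$ lies in at least $n^{0.1}$ triples whose other two points are in $Z$;
\item[(Z2)] each point of $A\setminus K$ lies in at least $n^{0.1}$ triples whose other two points are a point of $Z$ and a point of a spare triple.
\end{itemize}
A point outside $K$ lies in at most $|K|$ even triples. So in (Z1) there are $n/2-O(\sqrt n)$ candidate triples, each succeeding with probability
$(1-o(1))n^{-0.8}$. In (Z2) there are at least $n^{0.6}-O(\sqrt n)$, each succeeding with probability $(1-o(1))n^{-0.4}$. Each success depends on at most four
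selections, and each selection affects at most two candidates. A constant proportion of the candidates are therefore mutually independent, and the claim follows
from the Chernoff bound. Fix such a set $Z$.

Let $F=F_0\cup Z\cup(B\setminus A)$. In (c), add to $F$ the points of all triples through $r$ that meet $Z$. Apply \lref{l:shrink} with $U=U_0\cup Z$, and with
$d+N$ and $\eps/2$ in place of $d$ and $\eps$. In all three cases $B'\cup Z\cup S$ is independent, and $E$ avoids $K\cup S$.

We now cover $E$. Cover each of its outer points by a triple from (Z1). For a point of $E\cap A$, take a triple from (Z2), delete the spare triple that it meets, and
cover the other two points of that spare triple by (Z1). Here and below only $O(N)$ points are used in total, so all the choices can be made disjointly. The deficit
is now $d+N+O(\log n)$, and the uncovered points lie in $B'\cup Z\cup S$.

In (a), flip the booster if necessary, to make the deficit congruent to $d$ modulo $2$. In (b) and (c) this congruence is automatic. Every triple has an odd number of
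outer points, and exactly $3n/2-|S|$ outer points are covered, so the deficit is congruent to $n/2+|S|$. Finally, replacing a spare triple by three triples from (Z1)
lowers the deficit by $2$. Repeat this until the deficit is $d$. The uncovered points still lie in $B'\cup Z\cup S$, so the partial transversal is maximal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:cube}(ii) and~\ref{t:nogaps}]
In both theorems $d\le(1-\eps)h(L)$. This is at most $h(L)-2$, by the bound on $h(L)$ in the proof of \cyref{cy:few}. So \tref{t:cube}(i) deals with $d\le n^{0.9}$. For
larger $d$ we use \tref{t:large}. For \tref{t:nogaps}, let $B$ be the cube left by the given maximal partial transversal. For \tref{t:cube}(ii), let $B$ be an empty cube
of side $\min\{h(L),\lfloor n/4-n^{0.96}\rfloor\}$, which is attainable by \lref{l:attain}.
\end{proof}

The next example shows that the constant $\frac14$ is sharp in both theorems.

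\begin{ex}\label{ex:sharp}
Let $L$ be the Cayley table of $\Z_2\times\mathrm{PSL}_2(q)$, where $q$ is large. Then $L$ has a maximal partial transversal of deficit $n/2$. However, every maximal
partial transversal of deficit $d\ge(\frac14+\eps)n$ has $d\equiv n/2\pmod2$.
\end{ex}

\begin{proof}
The first statement follows from \cite[Cor.~5.1]{EMW21}, since the Sylow $2$-subgroups of $\mathrm{PSL}_2(q)$ are non-cyclic. For the second, let $B$ be the uncovered cube.
The factor $\Z_2$ splits each type into two halves. Call a half \emph{heavy} if it contains at least $\eps n/2$ points of $B$. Gowers \cite{Gow08} showed that the Cayley
table of $\mathrm{PSL}_2(q)$ has empty cubes only of side $O(n^{8/9})$. So three heavy halves cannot form a subsquare. It follows that each type has exactly one heavy half,
and this contains more than $n/4$ points of $B$.

Any other half forms a subsquare with the heavy halves of the other two types. By the pigeonhole principle, a point of $B$ in it would lie in a triple inside $B$. Hence $B$
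lies within the heavy halves. Every triple has an odd number of points outside them, and all $3n/2$ such points are covered. Thus $n-d\equiv3n/2\pmod2$.
\end{proof}

\section{Subsquares of Cayley tables}\label{s:product}

This section is independent of the previous ones. We use the same theorem of Olson \cite{Ols84} that was used in \cite{EMW21}.

\begin{thm}\label{t:olson}
Let $U$ and $V$ be finite non-empty subsets of a group, with $1\in U$. Then either $U(UV)=UV$ or $|UV|\ge\frac12|U|+|V|$.
\end{thm}

We apply it to the complement of the product set, after finding a subgroup in the manner of Freiman's argument \cite{Fre73} for sets of doubling less than $\frac32$.

\begin{proof}[Proof of \tref{t:product}]
Put $H=X^{-1}X$. For $x,x'\in X$, both $xY$ and $x'Y$ lie in $XY$. Hence
\begin{equation}\label{e:period}
|gY\setminus Y|\le m-|Y|<\tfrac12|Y|\qquad\text{for all }g\in H.
\end{equation}
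So $gg'Y$ meets $Y$ for all $g,g'\in H$, which gives $HH\subseteq YY^{-1}$. For $y,y'\in Y$, the sets $Xy$ and $Xy'$ meet because $|X|>m/2$. This gives
$YY^{-1}\subseteq H$. Therefore $H$ is a finite subgroup. After translating $X$ on the left and $Y$ on the right, we may assume that $X,Y\subseteq H$. It remains to show
that $XY=H$.

By \eqref{e:period},
\[
|Y|^2=\sum_{g\in H}|gY\cap Y|\ge|H|\,(2|Y|-m).
\]
The function $\beta^2/(2\beta-1)$ is decreasing on $[\frac23,1]$, so $|H|<4m/3$. Thus $W=H\setminus XY$ has fewer than $m/3$ elements. Suppose that $W\ne\emptyset$. By
translating $Y$ on the right within $H$, we may assume that $1\in W$. The set $W^{-1}X$ is disjoint from $Y^{-1}$, so
\[
|W^{-1}X|\le m+|W|-|Y|<\tfrac13m+|W|<|X|+\tfrac12|W|.
\]
By \tref{t:olson}, the set $W^{-1}X$ is invariant under left multiplication by $K=\langle W\rangle$. Hence $KX$ is disjoint from $Y^{-1}$. This means that $K$ is disjoint
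from $XY$, so $K=W$.

Write $m=j|K|$. Then $j$ is an integer greater than $3$, and $K$ has $j+1$ right cosets in $H$. The disjoint sets $KX$ and $KY^{-1}$ contain at least $(j+1)/2$ and
$(2j+1)/3$ of these cosets, respectively. But $(j+1)/2+(2j+1)/3>j+1$, a contradiction.
\end{proof}

\section{Concluding remarks}

As an illustration, consider $\Z_p$ for a large prime $p$, and put $k=\lfloor p/3\rfloor$. The cells $(i,i+k+1)$ for $-k\le i<0$ and $(i,i-k)$ for $0\le i\le k$ form a
maximal partial transversal of length $2k+1$. By \tref{t:nogaps}, every length from $(\frac23+o(1))p$ to $p-2$ occurs. By the Cauchy--Davenport theorem, no length below
$(2p-1)/3$ does. At the other extreme, the bound of Gowers used in Example~\ref{ex:sharp} puts $\mathrm{PSL}_2(q)$ within the range of \tref{t:cube}(i). For large $q$, its
shortest maximal partial transversal therefore has length between $n-h(L)$ and $n-h(L)+2$.

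Our results leave both ends of the range of lengths open. They say nothing about the length $n$, which for odd $n$ is the subject of Ryser's conjecture. Every argument above
needs at least two uncovered points that are free to vary. At the other end, when $h(L)>n^{0.9}$, \tref{t:nogaps} does not decide the $o(n)$ lengths just above the shortest.
The computations in \cite{EMW21} show that gaps occur there for small orders; for instance, $\Z_{23}$ has length $15$ but not $16$. It would be interesting to know whether
$(1-\eps)D$ in \tref{t:nogaps} can be replaced by $D-C$ for an absolute constant $C$. The best constant in \cyref{cy:few} also remains to be found.

\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}

\bibitem{BMSW19}
D.~Best, T.~Marbach, R.\,J.~Stones and I.\,M.~Wanless,
Covers and partial transversals of Latin squares,
\emph{Des. Codes Cryptogr.} \textbf{87} (2019), 1109--1136.

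\bibitem{Eva19}
A.\,B.~Evans,
Maximal partial transversals in a class of latin squares,
\emph{Australas. J. Combin.} \textbf{73} (2019), 179--199.

\bibitem{EMW21}
A.\,B.~Evans, A.~Mammoliti and I.\,M.~Wanless,
Latin squares with maximal partial transversals of many lengths,
\emph{J. Combin. Theory Ser. A} \textbf{180} (2021), 105403; arXiv:1911.05912.

\bibitem{Fre73}
G.\,A.~Freiman,
Groups and the inverse problems of additive number theory (in Russian),
Kalinin. Gos. Univ., Moscow, 1973, 175--183.

\bibitem{Gow08}
W.\,T.~Gowers,
Quasirandom groups,
\emph{Combin. Probab. Comput.} \textbf{17} (2008), 363--387.

\bibitem{KPSY22}
P.~Keevash, A.~Pokrovskiy, B.~Sudakov and L.~Yepremyan,
New bounds for Ryser's conjecture and related problems,
\emph{Trans. Amer. Math. Soc. Ser. B} \textbf{9} (2022), 288--321; arXiv:2005.00526.

\bibitem{LL16}
N.~Linial and Z.~Luria,
Discrepancy of high-dimensional permutations,
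\emph{Discrete Anal.} 2016:11; arXiv:1512.04123.

\bibitem{MR00}
M.~Molloy and B.~Reed,
Near-optimal list colorings,
\emph{Random Structures Algorithms} \textbf{17} (2000), 376--402.

\bibitem{Mon23}
R.~Montgomery,
A proof of the Ryser--Brualdi--Stein conjecture for large even $n$,
arXiv:2310.19779.

\bibitem{MP25}
A.~M\"uyesser and A.~Pokrovskiy,
A random Hall--Paige conjecture,
\emph{Invent. Math.} \textbf{240} (2025), 779--867.

\bibitem{Ols84}
J.\,E.~Olson,
On the sum of two sets in a group,
\emph{J. Number Theory} \textbf{18} (1984), 110--120.

\bibitem{Paige}
L.\,J.~Paige,
A note on finite abelian groups,
\emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 590--593.

\bibitem{SJ89}
A.~Sinclair and M.~Jerrum,
Approximate counting, uniform generation and rapidly mixing Markov chains,
\emph{Inform. and Comput.} \textbf{82} (1989), 93--133.

\bibitem{Dense}
\emph{A dense Hall--Paige conjecture}, preprint, arXiv:2612.44549.

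\end{thebibliography}

\end{document}
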